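\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=35mm,left=30mm,right=30mm]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the instability of closed Lorentzian manifolds\\ without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on a closed manifold of any dimension, the Lorentzian metrics with conjugate points on a spacelike geodesic contain an open and dense set for the $C^2$ topology. No completeness, causality or symmetry is assumed. Thus the open sets of metrics without conjugate points that negative curvature provides in Riemannian geometry have no Lorentzian counterpart. The causal type is optimal: in every dimension at least three, we construct open sets of closed Lorentzian manifolds without conjugate points on timelike or null geodesics.
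\end{abstract}

\section{Introduction}

For a closed Riemannian manifold, having no conjugate points can be a rigid property or a stable one. On a torus it forces the metric to be flat, by the theorems of Hopf \cite{Ho} and of Burago and Ivanov \cite{BI}. In negative curvature it survives every small perturbation, and Ruggiero \cite{Ru} proved that the $C^2$ interior of the set of metrics without conjugate points consists exactly of the metrics with Anosov geodesic flow.

In Lorentzian signature the first phenomenon fails: Bavard and Mounoud \cite{BM} discovered that the Clifton--Pohl torus has no conjugate points. Mehidi \cite{Me} constructed infinitely many other examples with a Killing field and began the study of the second phenomenon. She proved that, if the null orbits of the Killing field are incomplete, then the parameters measuring their incompleteness must agree. She also proved that the Clifton--Pohl torus, and several others, remain without conjugate points under the small deformations that keep a Killing field and respect this condition. Since the condition can be broken, these tori are limits of tori with conjugate points; for the Clifton--Pohl torus this was already shown in \cite{BM}. These results rely on the Killing field and on the dimension being two.

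The general stability question, discussed in the introduction of \cite{Me}, is whether some closed Lorentzian manifold is without conjugate points together with all its small perturbations. Sectional curvature offers no candidate. On a surface its sign acts in opposite ways on timelike and spacelike geodesics, and in higher dimension a one-sided bound forces it to be constant \cite{Ku}. We answer the question in all dimensions. For a closed manifold $M$, let $\mathcal L(M)$ be the space of smooth Lorentzian metrics on $M$, of signature $(-,+,\dots,+)$, with the $C^2$ topology.

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $n\ge2$. The metrics having a pair of conjugate points on a spacelike geodesic contain an open and dense subset of $\mathcal L(M)$. In particular, the metrics without conjugate points are nowhere dense in $\mathcal L(M)$.
\end{theorem}

On a surface, replacing $g$ by $-g$ gives the same conclusion for timelike geodesics. This happens in no other dimension.

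\begin{theorem}\label{causal}
For every $n\ge 3$ there are a closed $n$-manifold $M$ and a non-empty open subset of $\mathcal L(M)$ whose elements have no conjugate points on any timelike or null geodesic.
\end{theorem}

Theorem \ref{main} comes from a statement about a single metric. Given $g\in\mathcal L(M)$, choose a timelike line field, spanned locally by a unit vector field $T$, and put $k=g+2g(T,\cdot)\otimes g(T,\cdot)$. We write $\la\ ,\ \ra$ and $|\cdot|$ for this Riemannian metric and for the metric it induces on bivectors. A \emph{segment} is a spacelike geodesic $\gamma:[0,\ell]\to M$ of unit speed, with $\ell>0$. With $v=\gamma'$, consider the forms
\[
I(V,W)=\int_0^\ell \big[g(V',W')-g(R(V,v)v,W)\big]ds,\qquad
N(V,W)=\int_0^\ell\la v\wedge V,v\wedge W\ra\,ds
\]
on the space $H_0(\gamma)$ of $H^1$ vector fields along $\gamma$ that are normal ($g$-orthogonal to $v$) and vanish at both ends. The index form $I$ is degenerate exactly when the ends are conjugate. The form $N$ is positive definite.

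\begin{definition}
The metric $g$ has a \emph{spectral gap} if there is $\varepsilon>0$ such that $I+\lambda N$ is non-degenerate on $H_0(\gamma)$ for every segment $\gamma$ and every $|\lambda|<\varepsilon$.
\end{definition}

\begin{theorem}\label{nogap}
No closed Lorentzian manifold has a spectral gap.
\end{theorem}

The Riemannian analogue of a spectral gap holds in negative curvature. The anti-de Sitter plane also has a gap, so the obstruction is a global one. Ruggiero's theorem has been adapted to other flows on compact phase spaces, such as thermostats \cite{EM2}, where the relevant weak hyperbolicity occurs even on the torus \cite{EM1}. The Lorentzian case differs in three ways. The unit tangent bundle is not compact, and the geodesic flow may be incomplete. Moreover, for $n\geq3$, the index form of a spacelike geodesic has infinite index and coindex \cite{He}, so the monotonicity that produces Green bundles is not available.

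Our method does not decide whether Theorem \ref{main} holds in finer topologies. It uses the fact that the light cone is disconnected, and does not cover other indefinite signatures.

\paragraph{Strategy of the proof of Theorem \ref{main}:}
If $g$ has no spectral gap, we change the curvature in a thin tube around a segment, in the spirit of \cite{Ru}, and obtain a geodesic with non-zero spectral flow. Such a geodesic keeps conjugate points after perturbation. The main task is therefore Theorem \ref{nogap}.

Suppose that there is a gap. A unit spacelike vector $v$ has a \emph{level} $\theta\in\R$, defined by $\sinh\theta=-g(v,T)$. It tends to $+\infty$ when the direction of $v$ approaches the future light cone, and to $-\infty$ when it approaches the past one. The gap gives hyperbolicity estimates for Jacobi fields, in weighted norms that are uniform up to the light cone. We then study the segments along which $\theta$ goes from $-\Theta$ to $\Theta$, and prove three things about them.
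\begin{enumerate}
\item Their length is at least $c(\Theta-1)$. Indeed, such a segment can be shortened by moving its endpoint in the direction of $T$, and the levels of its ends then change at a bounded rate.
\item They exist for all $\Theta$, up to the choice of time orientation. Otherwise a compact hyperbolic set would separate the unit tangent bundle.
\item They can be chosen with length bounded independently of $\Theta$.
\end{enumerate}
The first and third statements are incompatible. For the third, we show that near the light cone the Jacobi equation reduces, in the limit, to a scalar equation $b''=\kappa b$, and that the gap forces $\kappa\ge0$. The comparison of limit equations uses the method of oscillating test functions from homogenization \cite{MT}.

\medskip
Section \ref{jacobi} reduces Theorem \ref{main} to Theorem \ref{nogap} and establishes the linear estimates. Section \ref{deformation} deals with deformations of geodesics and with the limit equation. Theorems \ref{nogap} and \ref{main} are proved in Section \ref{crossing}, and Theorem \ref{causal} in Section \ref{stable}.

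\section{Study of the Jacobi equation along spacelike geodesics}\label{jacobi}

\subsection{Creation of conjugate points}

We use the following properties of the spectral flow (see \cite{FPR}, and \cite{PPT} for its use along geodesics). It assigns an integer to each continuous path of bounded symmetric Fredholm forms on a Hilbert space with non-degenerate ends. It is additive under concatenation, vanishes on paths of non-degenerate forms, and is invariant under homotopies that keep the ends non-degenerate. A $C^1$ path with positive definite derivative has finitely many degenerate instants, and its spectral flow is the sum of the dimensions of the kernels.

\begin{proposition}\label{creation}
If $g$ has no spectral gap, then every neighbourhood of $g$ in $\mathcal L(M)$ contains a non-empty open set of metrics with conjugate points on a spacelike geodesic.
\end{proposition}

\begin{proof}
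Let $\varepsilon>0$ be small. There is a segment $\gamma$ such that $I+\lambda N$ is degenerate for some $|\lambda|<\varepsilon$. Hence there are $-\varepsilon<\lambda_-<\lambda_+<\varepsilon$ such that the path $I+\lambda N$, $\lambda\in[\lambda_-,\lambda_+]$, has non-degenerate ends and non-zero spectral flow.

Two branches of $\gamma$ that are tangent at a point coincide near it. So the image of $\gamma$, with its endpoints and finitely many crossing points removed, is an embedded curve $\Sigma$. Take $\chi\in C_c^\infty(\Sigma,[0,1])$, and let $N_\chi$ be the form $N$ with the weight $\chi\circ\gamma$ inserted in the integral. We choose $\chi\circ\gamma$ so close to $1$ in $L^1$ that the path $I+\lambda N_\chi$ still has non-degenerate ends and non-zero spectral flow.

In a $k$-tubular neighbourhood of $\Sigma$, let $q$ be the projection and $\varrho$ the distance to $\Sigma$. Fix a smooth function $\psi$ with $\psi(x)=x$ near $0$ and $\psi(x)=0$ for $x\ge1$, and put
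\[
f=(\chi\circ q)\,\delta^2\,\psi(\varrho^2/\delta^2).
\]
For $\delta$ small, $f$ extends by zero to $M$, and $\|f\|_{C^2}$ is bounded by a constant independent of $\gamma$ and $\chi$. This is because each term involving a derivative of $\chi\circ q$ tends to $0$ with $\delta$. Along $\gamma$ we have $f=0$, $df=0$ and $|v|^2\operatorname{Hess}f(V,V)=2\chi|v\wedge V|^2$. Thus $g_\lambda=g+\lambda fk$ is $O(\varepsilon)$-close to $g$ in $\mathcal L(M)$, and has the same $1$-jet as $g$ along $\gamma$. The second variation of the energy shows that the index form of $\gamma$ for $g_\lambda$ is $I+\lambda N_\chi$.

Write the index form of $\gamma|_{[0,t]}$ for $g_\lambda$ in a parallel orthonormal frame, rescale to $[0,1]$, and multiply by $t$. We get Fredholm forms $I_{\lambda,t}$ on $H^1_0([0,1],\R^{n-1})$, continuous in $(\lambda,t)\in[\lambda_-,\lambda_+]\times[0,\ell]$, and $I_{\lambda,0}$ is non-degenerate and independent of $\lambda$. By homotopy invariance, one of the two paths $t\mapsto I_{\lambda_\pm,t}$ has non-zero spectral flow. For every metric sufficiently $C^2$-close to the corresponding $g_{\lambda_\pm}$, the geodesic with the same initial direction gives a uniformly close path. This path has non-zero spectral flow, hence a degenerate instant, which is a conjugate point.
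\end{proof}

\subsection{A frame adapted to the light cone}

\emph{From here to the end of Section \ref{crossing}, we assume that $(M,g)$ is closed and has a spectral gap.} In particular no segment has conjugate ends. The gap passes to a double cover, so we may assume that $T$ is globally defined. The letters $C$ and $c$ denote positive constants depending only on $(M,g,T)$.

Let $\cU=\{v\in TM: g(v,v)=1\}$. We write $\varphi_t$ for the geodesic flow on $\cU$, $\gamma_v$ for the maximal geodesic with initial velocity $v$, and $[0,t_+(v))$ for its forward interval of definition. Every $v\in\cU$ can be written uniquely as
\[
v=\cosh\theta\; e+\sinh\theta\; T,\qquad e\perp T,\quad |e|=1 .
\]
The level $\theta:\cU\to\R$ is proper, takes all real values on each component of $\cU$, and satisfies $\theta(-v)=-\theta(v)$. Put
\[
r=\cosh\theta,\qquad u=v/r,\qquad \nu=\sinh\theta\;e+\cosh\theta\;T,\qquad S=\{e,T\}^\perp .
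\]
Then $v^\perp=\R\nu\oplus S$, $g(\nu,\nu)=-1$, and $g=k$ on $S$ (which is zero if $n=2$). Moreover
\begin{equation}\label{frame}
T=r\nu-\sinh\theta\;v,\qquad v\wedge\nu=e\wedge T .
\end{equation}
The vector $u$ lies in the compact set $\cK=\{e+\xi T:|\xi|\le1\}$. The space $S$ and the vector $\nu/r$ extend continuously to $\cK$.

Differentiating $\sinh\theta=-g(v,T)$ and the first identity of \eqref{frame} along a segment gives
\begin{equation}\label{theta}
\theta'=-r\,g(u,\nabla_uT),\qquad r'=\alpha r^2,\qquad \nu'=\beta,
\end{equation}
where $\alpha=-\tanh\theta\,g(u,\nabla_uT)$ and $\beta$ is the $S$-component of $\nabla_uT$. If $t_+(v)<\infty$, then $|\theta|\to\infty$ along $\gamma_v$, and $|\theta'|\le Cr$ implies
\begin{equation}\label{infinite}
\int_0^{t_+(v)}r\,ds=\infty .
\end{equation}

Let $\cR$ be the symmetric form on bivectors with $\cR(v\wedge V,v\wedge W)=g(R(V,v)v,W)$. Define a number $\kappa_0$, a vector $P\in S$ and a symmetric endomorphism $A$ of $S$ by
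\[
\kappa_0=\cR(e\wedge T,e\wedge T),\quad \la P,y\ra=\cR(e\wedge T,u\wedge y),\quad \la Ay_1,y_2\ra=\cR(u\wedge y_1,u\wedge y_2).
\]
The coefficients $\alpha,\beta,\kappa_0,P,A$ are all continuous functions of $u\in\cK$, hence bounded.

For a normal vector field $V$ along a segment, write
\[
V=b\,\nu+y/r,\qquad V'=a\,\nu+z,\qquad y,z\in S .
\]
Then $v\wedge V=b\,e\wedge T+u\wedge y$, so that $|v\wedge V|^2=b^2+|u|^2|y|^2$ with $1\le|u|^2\le2$. Let $D$ be the metric connection obtained by projecting the covariant derivative on $S$. A section $Y$ of $S$ satisfies $Y'=DY+\la\beta,Y\ra\nu$, and therefore
\begin{equation}\label{first}
b'=a-\la\beta,y\ra/r,\qquad Dy/r=z+\alpha y-b\beta .
\end{equation}
The Jacobi equation $V''+R(V,v)v=0$ becomes
\begin{equation}\label{second}
a'=\kappa_0b+\la P,y\ra-\la\beta,z\ra,\qquad Dz/r=-Ay-bP-a\beta/r .
\end{equation}
Thus, when $r$ is large, $(b,a)$ are slow variables and $(y,z)$ are fast ones. We shall use the quantities
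\[
\cE=a^2+b^2+|y|^2+|z|^2,\qquad m^2=a^2+b^2+\frac{|y|^2+|z|^2}{r},\qquad d^2=b^2+\frac{|y|^2}{r},
\]
and the norm $\|V\|^2=\int_0^\ell\cE\,ds$. They satisfy $d^2\le m^2\le\cE$, and are unchanged when the segment is reversed. By \eqref{theta}, \eqref{first} and \eqref{second}, a normal Jacobi field satisfies
\begin{equation}\label{derivs}
a'^2+b'^2\le C\cE,\qquad |(m^2)'|\le C\cE .
\end{equation}
Since $m^2\le\|V\|^2/\ell$ at some point, it follows that such a field satisfies
\begin{equation}\label{sup}
\sup m^2\le (C+1/\ell)\|V\|^2 .
\end{equation}
As usual, the normal Jacobi fields along $\gamma_v$ are identified with a complement of the flow direction in $T_v\cU$. On these complements, $m$ is a continuous norm.

\subsection{Uniform estimates}

The next two lemmas are a weighted version of the classical passage from the invertibility of a linear differential operator to an exponential dichotomy \cite{Co}. The point is that the constants do not depend on the level.

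\begin{lemma}\label{infsup}
For $V\in H_0(\gamma)$, put $|V|_I=\sup\{I(V,W):W\in H_0(\gamma),\ \|W\|\le 1\}$. Then $\|V\|\le C|V|_I$.
\end{lemma}

\begin{proof}
Let $V^*=-b\nu+y/r$. By \eqref{first}, the components of its derivative are $a^*=-a+2\la\beta,y\ra/r$ and $z^*=z-2b\beta$. Hence $\|V^*\|\le C\|V\|$ and $I(V,V^*)\ge\frac12\|V\|^2-CN(V,V)$. Therefore
\begin{equation}\label{garding}
\|V\|\le C\big(|V|_I+N(V,V)^{1/2}\big).
\end{equation}
The form $I$ is Fredholm and non-degenerate. So the identity $I(GV,W)=N(V,W)$, for all $W\in H_0(\gamma)$, defines an operator $G$ from the normal $L^2$ fields to $H_0(\gamma)$. As an operator on $L^2$ with scalar product $N$, it is compact and self-adjoint. By the gap, its eigenvalues have modulus at most $1/\varepsilon$, so its norm is at most $1/\varepsilon$. Also $|GV|_I\le CN(V,V)^{1/2}$. Applying \eqref{garding} to $GV$, we get $\|GV\|\le CN(V,V)^{1/2}$. Then
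\[
N(V,V)=I(V,GV)\le C|V|_I\,N(V,V)^{1/2},
\]
and \eqref{garding} gives the result.
\end{proof}

\begin{lemma}\label{estimate}
Let $J$ be a normal Jacobi field along a segment of length $\ell$, with $J(0)=0$. Then
\begin{enumerate}
\item[(i)] $\|J\|^2\le C(1+1/\ell)\,d(\ell)^2$;
\item[(ii)] $m(s)\le C(1+1/\ell)\,e^{-c(\ell-s)}\,d(\ell)$ for $0\le s\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\min(1,\ell)$ and $\tau(s)=\int_s^\ell r$. Note that $\tau(0)\ge\delta$. Define a normal field $V$ with $V(0)=0$ and $V(\ell)=J(\ell)$ as follows. Its $b$-component is $b(\ell)\max(0,1-(\ell-s)/\delta)$. Its $y$-component is the $D$-parallel extension of $y(\ell)$, multiplied by $\max(0,1-\tau/\delta)$. Since $|d\log r/d\tau|=|\alpha|\le C$, the function $r$ is comparable to $r(\ell)$ where $\tau\le\delta$. So \eqref{first} gives $\|V\|^2\le Cd(\ell)^2/\delta$. For $W\in H_0(\gamma)$ we have $I(J-V,W)=-I(V,W)\le C\|V\|\|W\|$. Lemma \ref{infsup} now gives (i).

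For $\ell\le1$, (ii) follows from (i) and \eqref{sup}. Suppose $\ell>1$, and put $F(t)=\int_0^t\cE$. Applying (i) to $[0,t]$, we get $F(t)\le Cd(t)^2\le CF'(t)$ for $t\ge1$. Hence $F(t)\le e^{-(\ell-t)/C}F(\ell)$ for $1\le t\le\ell$. Finally $m(s)^2\le CF(\max(s,1))$, by \eqref{sup}.
\end{proof}

\section{Deformation of spacelike geodesics}\label{deformation}

\subsection{Moving an endpoint}\label{moving}

Consider a smooth family of segments $\gamma_\sigma:[0,\ell_\sigma]\to M$ with fixed origin. The field $J_\sigma=\partial_\sigma\gamma_\sigma$ is a normal Jacobi field vanishing at $0$. We call the family an \emph{admissible deformation} if $\partial_\sigma\ell_\sigma$ equals the value of $-b\tanh\theta$ at the endpoint, where $b$ refers to $J_\sigma$. In this case the equation
\[
\partial_\sigma h_\sigma(s)=-(b\tanh\theta)\big(h_\sigma(s)\big),\qquad h_0(s)=s,
\]
has $0$ and $\ell_\sigma$ among its solutions. So it defines increasing diffeomorphisms $h_\sigma$ from the domain of $\gamma_0$ to that of $\gamma_\sigma$. They are chosen so that corresponding points move very slowly when the level is high.

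\begin{lemma}\label{transport}
Fix $s$, and evaluate all quantities on $\gamma_\sigma$ at the parameter $h_\sigma(s)$. Put $\mu=m/\sqrt r$. Then $u$ moves in $\cK$ with speed $O(\mu)$, and
\[
\partial_\sigma\theta=a+O(\mu),\qquad \partial_\sigma\log h_\sigma'=-a\tanh\theta+O(\mu),\qquad \partial_\sigma\log(r\,h_\sigma')=O(\mu).
\]
\end{lemma}

\begin{proof}
By \eqref{frame}, the point $\gamma_\sigma(h_\sigma(s))$ has velocity
\[
x=J-b\tanh\theta\;v=(bT+y)/r=O(\mu).
\]
The covariant derivative of $v$ with respect to $\sigma$ is $J'=a\nu+z$. Differentiating $\sinh\theta=-g(v,T)$ gives $\partial_\sigma\theta=a-g(u,\nabla_xT)$. The covariant derivative of $u=v/r$ is then $aT/r^2+z/r+O(|x|)=O(\mu)$. Next, $\partial_\sigma\log h'_\sigma=-(b\tanh\theta)'$, which equals $-a\tanh\theta+O(\mu)$ by \eqref{theta} and \eqref{first}. The last formula follows from $\partial_\sigma\log r=\tanh\theta\,\partial_\sigma\theta$.
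\end{proof}

A segment is determined by its initial vector and its length. Prescribing $J_\sigma$ as a smooth function of the segment therefore defines an admissible deformation by an ordinary differential equation. The solution can be continued as long as $\ell_\sigma$ stays away from $0$ and $\sup m(J_\sigma)$ stays bounded. Indeed, on a bounded interval of $\sigma$, Lemma \ref{transport} then bounds $\ell_\sigma$ and $\sup|\theta|$, and the segments satisfying such bounds form a compact set.

In particular, since there are no conjugate points, we may prescribe $J_\sigma(\ell_\sigma)=\pm\nu$. We call this deformation \emph{pushing along $\pm T$}, because the endpoint has velocity $\pm T/r$. It satisfies
\begin{equation}\label{push}
\partial_\sigma\ell_\sigma=\mp\tanh\theta(\ell_\sigma),\qquad m(s)\le C(1+1/\ell_\sigma)e^{-c(\ell_\sigma-s)},
\end{equation}
and can be continued as long as the length stays away from $0$.

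\subsection{Joining two geodesics}

Fix $v\in\cU$ and a flow box around $v$, with a submersion $\rho$ to $\R^{2n-2}$ whose fibres are the local orbits. For $w$ near $v$, the differential of $\rho$ induces an isomorphism $\rho_*$ from the normal Jacobi fields along $\gamma_w$ to $\R^{2n-2}$, and $|\rho_*J|$ is comparable to $m(0)$.

\begin{lemma}\label{transverse}
Let $\eta>0$. There are a neighbourhood $U_0$ of $v$ and constants $\eta_0,C_0>0$ with the following property. Let $w^\pm\in U_0$, $s\ge\eta$ and $\eta\le t\le t_+(v)+\eta_0$. Suppose that $\gamma_{w^-}$ is defined on $[-s,0]$ and $\gamma_{w^+}$ on $[0,t]$. If $J^\pm$ are normal Jacobi fields along $\gamma_{w^\pm}$ with $J^-(-s)=0$ and $J^+(t)=0$, then
\[
|\rho_*J^-|+|\rho_*J^+|\le C_0\,|\rho_*J^+-\rho_*J^-| .
\]
\end{lemma}

\begin{proof}
Otherwise, after normalization, there are sequences $w_j^\pm\to v$, $s_j\geq\eta$ and $t_j\to t_\infty\in[\eta,t_+(v)]$, and fields $J_j^\pm$ as in the statement, whose initial data both converge to those of a non-zero Jacobi field $J$ along $\gamma_v$.

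Let $0\le t<t_+(v)$. For $j$ large, $\gamma_{w_j^-}$ is defined on $[-s_j,t]$. Applying Lemma \ref{estimate}(ii) to $J_j^-$ on this interval and passing to the limit, we find $d_0>0$ such that $J$ satisfies
\begin{equation}\label{lower}
d(t)\ge d_0\quad\text{for all } t\in[0,t_+(v)).
\end{equation}
Now apply Lemma \ref{estimate}(i) to $J_j^+$ on the reversed segment. It shows that $\int_0^{t_j}\cE(J_j^+)$ is bounded, so $\int_0^{t_\infty}\cE(J)<\infty$. By \eqref{lower}, $t_\infty$ is finite. If $t_\infty<t_+(v)$, then $J(t_\infty)=0$, contradicting \eqref{lower}.

So $t_\infty=t_+(v)<\infty$. The $b$-component of $J_j^+$ vanishes at $t_j$, and its derivative is bounded in $L^2$ by \eqref{derivs}. Hence $J$ satisfies $b(t)^2=O(t_\infty-t)$. Then \eqref{lower} gives $|y|^2\ge d_0^2\,r/2$ near $t_\infty$. By \eqref{infinite}, this contradicts the integrability of $\cE(J)$.
\end{proof}

\begin{proposition}\label{join}
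Let $v\in\cU$ and $0<\eta\le1/2$. There is a neighbourhood $U$ of $v$ with the following property. Let $w^\pm\in U$, $s\ge\eta$ and $\eta\le t\le t_+(v)$, and suppose that $\gamma^-=\gamma_{w^-}|_{[-s,0]}$ and $\gamma^+=\gamma_{w^+}|_{[0,t]}$ are defined. Then there is a segment $\gamma$ from $\gamma^-(-s)$ to $\gamma^+(t)$ such that:
\begin{enumerate}
\item[(i)] its length is at most $s+t+\eta$;
\item[(ii)] its initial and final levels are within $\eta$ of the initial level of $\gamma^-$ and the final level of $\gamma^+$, respectively;
\item[(iii)] every value of $\theta$ on $\gamma^-$ or $\gamma^+$ is within $\eta$ of a value of $\theta$ on $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{transverse} with $\eta/2$. Put $\Delta=\rho(w^+)-\rho(w^-)$. We deform admissibly both $\gamma^-$ and the reverse of $\gamma^+$, keeping their far ends fixed. Let $w^\pm_\sigma$ be the vectors at the moving ends, with the original orientations. The Jacobi fields $J^\pm$ vanishing at the far ends form two spaces of dimension $n-1$. By Lemma \ref{transverse}, there is a unique pair with
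\[
\rho_*J^+-\rho_*J^-=-\Delta ,
\]
and we use it to define the deformation. The velocity of $w_\sigma^\pm$ differs from $J^\pm$ by a vector tangent to the flow, so $\rho(w^+_\sigma)-\rho(w^-_\sigma)=(1-\sigma)\Delta$.

By Lemmas \ref{transverse} and \ref{estimate}(ii), we have $m(J^\pm)=O(|\Delta|)$ along the whole of both segments, with a constant depending only on $v$ and $\eta$. By Lemma \ref{transport}, the lengths, the vectors $w^\pm_\sigma$ and the levels of corresponding points all vary at a rate $O(|\Delta|)$. If $U$ is small enough, the hypotheses of Lemma \ref{transverse} therefore persist up to $\sigma=1$. At that time $w^-_1$ and $w^+_1$ lie on the same local orbit, and are as close as we wish. The geodesic through them contains both deformed segments, and gives $\gamma$.
\end{proof}

\subsection{Geodesics close to the light cone}

Let $\gamma_j:[0,\ell]\to M$ be segments of the same length, with $\min_{\gamma_j}\theta\to+\infty$. Let $J_j$ be normal Jacobi fields along them, with $\|J_j\|$ bounded. By \eqref{sup}, $m$ is uniformly bounded, so $b_j'-a_j\to0$ uniformly by \eqref{first}. By \eqref{derivs}, $a_j$ is bounded in $H^1$. After extraction, there is $b\in H^2(0,\ell)$ such that
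\begin{equation}\label{limit}
b_j\to b\ \text{ in } C^1,\qquad a_j\to b'\ \text{ uniformly},\qquad a_j'\rightharpoonup b''\ \text{ weakly in } L^2 .
\end{equation}

\begin{proposition}\label{convex}
Every such limit satisfies $b\,b''\ge0$ almost everywhere.
\end{proposition}

\begin{proof}
Otherwise the function $\kappa=b''/b$, defined on the open set $\{b\ne0\}$, has a Lebesgue point in $(0,\ell)$ with value $-\omega^2$, where $\omega>0$. We translate this point to $0$. Put $L=\pi/\omega$, and restrict everything to $[0,\delta]$, where $\delta<L$ is so small that $b$ does not vanish there. The idea is to stretch this short piece into a segment of length $L$ with almost constant limit curvature. Until the last step $\delta$ is fixed, and $o(1)$ refers to $j\to\infty$.

\medskip
\emph{Step 1: stretching.} Push $\gamma_j|_{[0,\delta]}$ along $-T$. As long as $\theta\ge1$ on the segment, its length increases at a rate at least $1/2$, by \eqref{push}, and the levels change at a rate at most $C(1+1/\delta)$. So for $j$ large the length reaches $L$ at a time $\sigma_j\le2L$, and the minimum of $\theta$ over the whole deformation tends to $+\infty$. Let $\tilde\gamma_j$ be the final segment and $h_j:[0,\delta]\to[0,L]$ the associated diffeomorphism. We mark with a tilde the quantities attached to $\tilde\gamma_j$. Lemma \ref{transport} gives, uniformly on $[0,\delta]$,
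\begin{equation}\label{close}
\operatorname{dist}(u_j,\tilde u_j\circ h_j)\to0,\qquad \frac{(\tilde r_j\circ h_j)\,h_j'}{r_j}\to1,
\end{equation}
and
\[
\log h_j'(s)=-\int_0^{\sigma_j}a_{j,\sigma}\big(h_{j,\sigma}(s)\big)\,d\sigma+o(1).
\]
Here $a_{j,\sigma}$ refers to the field generating the deformation. By \eqref{derivs} and Lemma \ref{estimate}(i), on a segment of length $\ell_\sigma\in[\delta,L]$ it satisfies
\[
|a_{j,\sigma}(s)-a_{j,\sigma}(t)|\le C(1+1/\ell_\sigma)^{1/2}|s-t|^{1/2}\le C(1+L)^{1/2}.
\]
The $a_{j,\sigma}$ are uniformly bounded and the $h_{j,\sigma}$ are uniformly Lipschitz, so the integrals above form a bounded equicontinuous family. After extraction, $h_j$ converges in $C^1$ to a diffeomorphism $h:[0,\delta]\to[0,L]$. The oscillation of $\log h'$ is at most $2CL(1+L)^{1/2}$. Hence
\begin{equation}\label{distortion}
h'\le K/\delta,\qquad\text{with $K$ independent of $\delta$.}
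\end{equation}

Let $\tilde J_j$ be the Jacobi field along $\tilde\gamma_j$ with $\tilde J_j(0)=0$ and $\tilde J_j(L)=\nu$. By Lemma \ref{estimate}, we may assume that it has a limit $\tilde b$ in the sense of \eqref{limit}, and
\begin{equation}\label{btilde}
\tilde b(0)=0,\qquad\tilde b(L)=1,\qquad \sup|\tilde b|\le C(1+1/L).
\end{equation}

\medskip
\emph{Step 2: the limit curvature is preserved.} We claim that
\begin{equation}\label{same}
b\cdot(\tilde b''\circ h)=(\tilde b\circ h)\cdot b''\quad\text{almost everywhere on }[0,\delta].
\end{equation}
Embed the bundle $(TM,k)$ isometrically in a trivial Euclidean bundle. A section $y$ of $S$ along a segment becomes a vector-valued function, and its ordinary derivative satisfies
\[
r^{-1}\,dy/ds=Dy/r+\Gamma y .
\]
Here $\Gamma$ is a matrix depending continuously on $u\in\cK$. Since $D$ is metric, $\la\Gamma y_1,y_2\ra+\la y_1,\Gamma y_2\ra=0$ for $y_1,y_2\in S$. We extend $A$ by zero on the orthogonal complement of $S$.

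We drop the index $j$, and evaluate all quantities with a tilde at $h_j(s)$. By \eqref{first} and \eqref{second},
\[
r^{-1}\,dy/ds=z+\alpha y-b\beta+\Gamma y,\qquad r^{-1}\,dz/ds=-Ay-bP+\Gamma z+o(1)\,\cE^{1/2}.
\]
By \eqref{close} and the uniform continuity of the coefficients on $\cK$, the quantities $(\tilde b,\tilde y,\tilde z)$ satisfy the same two equations, with the same $r$ and the same coefficients, up to errors $o(1)\,\tilde\cE^{1/2}$. Moreover $\tilde y$ and $\tilde z$ lie within $o(1)\,\tilde\cE^{1/2}$ of the space $S$ attached to $u$.

Put $w=\la y,\tilde z\ra-\la z,\tilde y\ra$. In $(w/r)'=w'/r-\alpha w$, the terms in $\alpha$, $A$ and $\Gamma$ cancel up to these errors. This leaves
\begin{align*}
(w/r)'&=b\big(\la P,\tilde y\ra-\la\beta,\tilde z\ra\big)-\tilde b\big(\la P,y\ra-\la\beta,z\ra\big)+o(1)(\cE+\tilde\cE)\\
&=b\,\tilde a'-\tilde b\,a'+o(1)(\cE+\tilde\cE),
\end{align*}
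where the second line uses the first equation of \eqref{second} on each segment. In it, $\tilde a'$ means $\tilde a_j'\circ h_j$.

The function $\cE+\tilde\cE$ is bounded in $L^1(0,\delta)$. So the error term and $w/r$ both tend to $0$ in $L^1$. Since $h_j\to h$ in $C^1$, a change of variables shows that $\tilde a_j'\circ h_j\rightharpoonup\tilde b''\circ h$ weakly in $L^2$. Passing to the limit in the sense of distributions gives \eqref{same}.

\medskip
\emph{Step 3: conclusion.} By \eqref{same}, $\tilde b''=(\kappa\circ h^{-1})\,\tilde b$ on $[0,L]$. Integrating by parts, and using \eqref{distortion} and \eqref{btilde}, we obtain
\[
\omega=\int_0^L(\tilde b''+\omega^2\tilde b)\sin(\omega s)\,ds\le C(1+1/L)\,\frac K\delta\int_0^\delta|\kappa+\omega^2|\,ds .
\]
The right-hand side tends to $0$ with $\delta$, because $0$ is a Lebesgue point. This is a contradiction.
\end{proof}

\begin{corollary}\label{raise}
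There are $L_0\ge1$ and $\theta_0\ge1$ with the following property. If a segment has length $\ell\ge L_0$ and $\theta\ge\theta_0$ on $[\ell-L_0,\ell]$, then pushing it along $T$ increases its final level: $\partial_\sigma\theta>0$ at the endpoint.
\end{corollary}

\begin{proof}
Let $J(0)=0$ and $J(\ell)=\nu$. By Lemma \ref{estimate}, $\|J\|\le C$ when $\ell\ge1$, and we can fix $L_0\geq1$ such that $|b(\ell-L_0)|\le1/2$ whenever $\ell\ge L_0$. By Lemma \ref{transport}, $\partial_\sigma\theta=a(\ell)+O(r^{-1/2})$ at the endpoint.

If no $\theta_0$ works, the final portions of a sequence of counterexamples give a limit $b$ on $[0,L_0]$ with $b(0)\le1/2$, $b(L_0)=1$ and $b'(L_0)\le0$. Let $s_1$ be the last point where $b=1/2$. By Proposition \ref{convex}, $b$ is convex on $[s_1,L_0]$. Hence $b'(L_0)\ge1/(2L_0)$, a contradiction.
\end{proof}

\section{Geodesics going from one half of the light cone to the other}\label{crossing}

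\subsection{Existence}

The first lemma is the usual argument about hyperbolic sets with interior points (compare \cite{Fi}).

\begin{lemma}\label{interior}
Every compact set $\Lambda\subset\cU$ invariant under the geodesic flow has empty interior.
\end{lemma}

\begin{proof}
Let $v\in\Lambda$. Take a limit point $E^u$, as $j\to\infty$, of the spaces of normal Jacobi fields along $\gamma_v$ vanishing at $-j$. It has dimension $n-1$. By Lemma \ref{estimate}(ii), its elements satisfy $m(s)\le Ce^{-c(t-s)}m(t)$ for all $s\le t$. Reversing time gives a space $E^s$ with the opposite estimate. These estimates imply $E^u\cap E^s=0$, so the two spaces are complementary. They consist of the fields that are bounded in the past and in the future, respectively, and are therefore invariant. Thus $\Lambda$ is a hyperbolic set. Its points have local strong stable and unstable manifolds, tangent to $E^s$ and $E^u$, which vary continuously in the $C^1$ topology \cite{FH}.

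Suppose that the interior $O$ of $\Lambda$ is not empty. It is invariant and has finite Liouville volume, so the points that are recurrent in both time directions are dense in it. If $x\in O$ is such a point, an orbit asymptotic to that of $x$ enters $O$. So the stable and unstable manifolds of $x$ are contained in $O$. By continuity, $\overline O$ contains the local stable and unstable manifolds of all its points.

For $x\in\overline O$, the union of the sets $\varphi_t(W^s_{loc}(x'))$, with $x'\in W^u_{loc}(x)$ and $|t|<1$, is thus contained in $\overline O$. By transversality and Brouwer's theorem, this union is a neighbourhood of $x$. Hence $\overline O$ is open and compact. But $\cU$ has no compact component.
\end{proof}

\begin{proposition}\label{exist}
For every $\Theta>0$ there is a spacelike geodesic on which $\theta$ takes both a value $\ge\Theta$ and a value $\le-\Theta$.
\end{proposition}

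\begin{proof}
Suppose not. Let $Q=\{|\theta|\le\Theta+1\}$, and let $O^\pm$ be the set of vectors whose maximal orbit meets $\{\pm\theta>\Theta+1\}$. The sets $O^\pm$ are open and disjoint, and both meet every component of $\cU$. The complement $\Lambda$ of their union is the maximal invariant subset of $Q$. It is compact, so it has empty interior by Lemma \ref{interior}. By connectedness, there is a vector $v\in\overline{O^+}\cap\overline{O^-}$. It lies in $\Lambda$, so $\gamma_v$ is complete.

Let $B$ be the set of vectors whose backward orbit stays in $Q$. For $t\ge0$, the sets $\varphi_{-t}(B)$ decrease, have the same finite volume, and have intersection $\Lambda$. So $B\setminus\Lambda$ has volume zero. Hence almost every vector of $O^+$ reaches a level $>\Theta+1$ in the past. In the same way, almost every vector of $O^-$ reaches a level $<-\Theta-1$ in the future.

Choose such vectors $w^-\in O^+$ and $w^+\in O^-$ close to $v$, and apply Proposition \ref{join} with $\eta=1/2$. We may take $s,t\ge1/2$, because $\gamma_v$ is complete. By (iii), we get a geodesic that reaches a level $>\Theta$ and a level $<-\Theta$, a contradiction.
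\end{proof}

\begin{definition}
A \emph{$(\Theta_1,\Theta_2)$-crossing} is a segment whose initial level is at most $-\Theta_1$ and whose final level is at least $\Theta_2$.
\end{definition}

Since $\theta(-v)=-\theta(v)$, the reverse of a $(\Theta_1,\Theta_2)$-crossing is a $(\Theta_2,\Theta_1)$-crossing. Replacing $T$ by $-T$ changes the sign of $\theta$. By Proposition \ref{exist}, for one of the two choices there are $(\Theta,\Theta)$-crossings for arbitrarily large $\Theta$, hence for all $\Theta$. We fix this choice. By \eqref{theta}, there is $\ell_0>0$ such that every $(1,1)$-crossing has length at least $\ell_0$.

\subsection{The length of a crossing}

\begin{lemma}\label{long}
For $\Theta>1$, every $(\Theta,\Theta)$-crossing has length at least $c(\Theta-1)$.
\end{lemma}

\begin{proof}
Push the segment along $T$. As long as it is a $(1,1)$-crossing, its length is at least $\ell_0$. By \eqref{push} and Lemma \ref{transport}, the levels of its ends then change at a rate at most $C$. So the deformation exists and remains a $(1,1)$-crossing for $0\le\sigma\le(\Theta-1)/C$. During this time, the length decreases at a rate at least $\tanh 1$.
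\end{proof}

\begin{lemma}\label{short}
There are $\Theta_0,C_1>0$ with the following property. Suppose that there is a $(\Theta_1,\Theta_0)$-crossing of length $\ell$, with $\Theta_1\ge\Theta_0$. Then for every $\Theta$ there is a $(\Theta_1-C_1,\Theta)$-crossing of length at most $\ell+C_1$.
\end{lemma}

\begin{proof}
Take $L_0$ and $\theta_0$ from Corollary \ref{raise}. Let $Z$ be the set of $v\in\cU$ such that $\theta(v)=\theta_0$, $t_+(v)\le L_0$, and $\theta\ge\theta_0$ on the forward orbit of $v$. On such an orbit $\theta$ tends to $+\infty$. For $v\in Z$, let $U_v$ be an open neighbourhood given by Proposition \ref{join} for $\eta=\min(1/2,\ell_0,t_+(v)/2)$.

For $\Theta_0>\theta_0$ large enough, the following holds.
\begin{itemize}
\item[$(*)$] If $\theta(w)=\theta_0$, and the orbit of $w$ reaches the level $\Theta_0$ in time at most $L_0$ without going below $\theta_0$, then $w\in U_v$ for some $v\in Z$.
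\end{itemize}
Indeed, counterexamples with $\Theta_0\to\infty$ would accumulate at a vector $v$ of the compact set $\{\theta=\theta_0\}$ lying in none of these neighbourhoods. By continuous dependence on initial conditions, $t_+(v)\le L_0$ and $\theta\ge\theta_0$ on the forward orbit of $v$. So $v\in Z$ and $v\in U_v$, which is absurd.

Now take a crossing as in the statement. Push it along $T$ for as long as its length exceeds $L_0$ and $\theta>\theta_0$ on its final portion of length $L_0$. By Corollary \ref{raise}, the final level increases. By \eqref{push}, the length decreases at a rate at least $1/2$, so the process stops. The initial level changes at a rate at most $Ce^{-c\ell_\sigma}$, so its total change is bounded by a constant $C_2$ independent of the crossing and of $\Theta_0$. We also require $\Theta_0\ge C_2+1$.

We end with a $(\Theta_1-C_2,\Theta_0)$-crossing of length at most $\ell$. Let $w$ be its velocity at the last point where $\theta=\theta_0$. Whichever of the two conditions stopped the process, this point is within $L_0$ of the end. By $(*)$, $w\in U_v$ for some $v\in Z$. The part $\gamma^-$ of the segment that precedes $w$ is a $(1,1)$-crossing, so its length is at least $\ell_0$.

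Choose $t\in[t_+(v)/2,t_+(v))$ with $\theta(\varphi_tv)\ge\Theta+1$. Apply Proposition \ref{join} to $\gamma^-$ and $\gamma^+=\gamma_v|_{[0,t]}$. It gives a $(\Theta_1-C_2-1,\Theta)$-crossing of length at most $\ell+L_0+1$. So we may take $C_1=\max(C_2,L_0)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogap}]
Suppose that there is a gap. Fix a $(\Theta_0+C_1,\Theta_0)$-crossing, and let $\ell$ be its length. Let $\Theta\ge\Theta_0$. Lemma \ref{short} gives a $(\Theta_0,\Theta)$-crossing of length at most $\ell+C_1$. Its reverse is a $(\Theta,\Theta_0)$-crossing. A second application of Lemma \ref{short} gives a $(\Theta-C_1,\Theta)$-crossing of length at most $\ell+2C_1$. For $\Theta$ large, this contradicts Lemma \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nogap}, Proposition \ref{creation} applies to every $g\in\mathcal L(M)$. So the interior of the set of metrics with conjugate points on a spacelike geodesic is dense.
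\end{proof}

\section{Stability along causal geodesics}\label{stable}

\subsection{An open condition excluding conjugate points}

Let $(M,g)$ be a Lorentzian manifold with a unit timelike vector field $T$, which defines the future and the metric $k$. For a future causal vector $v$ and a bivector $B$ at the same point, put
\[
E=-g(v,T)>0,\qquad \Phi(v,B)=|B|^2/E .
\]
Let $\Psi(v,B)$ be the derivative of $\Phi$ when $v$ and $B$ are parallel transported along the geodesic with initial velocity $v$. It is homogeneous of degree $0$ in $v$ and quadratic in $B$, and depends continuously on the $1$-jets of $g$ and $T$.

\begin{lemma}\label{criterion}
Suppose that there is $c>0$ such that
\begin{equation}\label{open}
\cR(B,B)+c\,\Psi(v,B)+2c^2|B|^2<0
\end{equation}
for every future causal $v$ and every non-zero $B$ of the form $v\wedge w$. Then no causal geodesic has conjugate points. If $M$ is closed, the same holds for all metrics $C^2$-close to $g$.
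\end{lemma}

\begin{proof}
If $v$ is causal and $g(v,w)=0$, then $g(w,w)\ge0$. Expanding in an orthonormal basis that starts with $T$ gives
\begin{equation}\label{wedge}
|v\wedge w|^2=2E^2g(w,w)+g(v,v)\big(g(w,w)+2g(w,T)^2\big)\le2E^2g(w,w).
\end{equation}
Let $J$ be a Jacobi field vanishing at both ends of a future causal geodesic with velocity $v$. Then $J$ and $J'$ are orthogonal to $v$. Put $B=v\wedge J$. By \eqref{wedge},
\[
c\,\Phi(v,B)'=c\,\Psi(v,B)+2c\,\la B,v\wedge J'\ra/E\le c\,\Psi(v,B)+g(J',J')+2c^2|B|^2 .
\]
Since $\Phi(v,B)$ vanishes at both ends,
\[
0=\int\big[g(J',J')-\cR(B,B)-c\,\Phi(v,B)'\big]\ge-\int\big[\cR(B,B)+c\,\Psi(v,B)+2c^2|B|^2\big].
\]
By \eqref{open}, $B=0$. So $J$ is tangent to the geodesic, and therefore zero.

If $M$ is closed, the pairs $(v,B)$ in \eqref{open} with $|v|=|B|=1$ form a compact set. So \eqref{open} persists for $C^2$-close metrics, after normalizing $T$.
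\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{causal}]
Let $p=n-1\ge2$. For $a=(a_1,\dots,a_p)\in\R^p$, consider the homogeneous metric
\[
g_a=-dt^2+\sum_{i=1}^p e^{2a_it}dx_i^2
\]
on $\R\times\R^p$, with the orthonormal frame $e_0=T=\partial_t$, $e_i=e^{-a_it}\partial_{x_i}$. In this frame $\cR$ and $\Psi$ have constant coefficients, which depend continuously on $a$, and
\[
\cR(B,B)=-\sum_{i\ge1}a_i^2B_{0i}^2+\sum_{1\le i<j}a_ia_jB_{ij}^2 .
\]

First take $a^0=(1,\dots,1,1-p)$. Let $F$ be the span of $e_0,\dots,e_{p-1}$, and let $B_F$ be the orthogonal projection of $B$ on $\Lambda^2F$. Then
\[
\cR(B,B)=g(B_F,B_F)-(p-1)^2B_{0p}^2-(p-1)\sum_{1\le i<p}B_{ip}^2 .
\]
Let $B=v\wedge w\neq0$ with $v$ future causal. The projection of $v$ on $F$ is causal, so $g(B_F,B_F)\le0$, and hence $\cR(B,B)\le0$. Equality holds only if $B$ spans a degenerate plane of $F$. In that case $v\in F$ is null, and we may take $w\in F$ orthogonal to $v$. The geodesic with initial velocity $v$ stays in a hypersurface $\{x_p=\text{const}\}$, and $Ee^t$ is constant along it, so $E'=-E^2$. When $w$ is parallel transported, \eqref{wedge} gives $\Phi=2E\,g(w,w)$. Therefore
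\[
\Psi(v,B)=-2E^2g(w,w)=-|B|^2 .
\]
Thus, on the compact set of pairs with $|v|=|B|=1$ at a given point, we have $\cR\le0$, and $\Psi=-1$ wherever $\cR=0$. So \eqref{open} holds for $g_{a^0}$ when $c$ is small. By continuity, it holds for $g_a$ when $a$ is close to $a^0$.

It remains to find such an $a$ for which there is a compact quotient. Take a totally real number field of degree $p$, with real embeddings $\iota_1,\dots,\iota_p$. They embed its ring of integers as a lattice $\mathcal O\subset\R^p$. By Dirichlet's unit theorem, the vectors $(\log\iota_i(\zeta))_i$, where $\zeta$ is the square of a unit, form a lattice in the hyperplane $\{\sum a_i=0\}$. Their directions are dense in this hyperplane, which contains $a^0$. So one of them equals $\lambda a$, with $\lambda>0$ and $a$ as close to $a^0$ as we wish. The map
\[
(t,x_1,\dots,x_p)\longmapsto(t+\lambda,\,e^{-\lambda a_1}x_1,\dots,e^{-\lambda a_p}x_p)
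\]
preserves $g_a$ and $T$, and its linear part preserves $\mathcal O$. Together with the translations of $\mathcal O$, it generates a group whose quotient $M$ is a torus bundle over the circle. The induced metric on $M$ satisfies \eqref{open}, and Lemma \ref{criterion} concludes the proof.
\end{proof}

\begin{remark}
For $n=3$, the metric $g_{a^0}=-dt^2+e^{2t}dx_1^2+e^{-2t}dx_2^2$ satisfies $\cR(B,B)=-|B|^2$. This is a strict form of the curvature condition $R\le0$ of Andersson and Howard \cite{AH}, and the correction $\Phi$ is not needed. By Theorem \ref{main}, even this sign condition does not exclude conjugate points on spacelike geodesics: an open and dense set of the nearby metrics on $M$ have them.
\end{remark}

\end{document}
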